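\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}^+}
\newcommand{\A}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\uad}{\operatorname{ua-dens}}
\newcommand{\ubd}{\operatorname{ub-dens}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\RME}{\mathrm{R}_{\mathrm{me}}}
\newcommand{\RMS}{\mathrm{Q}_{\mathrm{rms}}}
\newcommand{\SM}{\mathrm{S}_{\mathrm{rjms}}}

\begin{document}

\title[Mean equicontinuous factors via sublinear functionals]
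{The maximal mean equicontinuous factor via supports of sublinear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hauser and Liu proved that the maximal mean equicontinuous factor of an action
of a $\sigma$-compact locally compact amenable group is obtained by collapsing
the regionally mean sensitive pairs, or equally well the regionally joint mean
sensitive pairs. For the first kind of pairs they also proved a version along a
fixed F{\o}lner sequence.

We give a short, self-contained proof of these results in full generality. Each
of the relations is the support of a monotone sublinear functional, and this
reduces the theorem to a finite covering argument and one application of Fatou's
lemma. We also answer a question of Hauser and Liu by showing that the two kinds
of pairs can differ.

\smallskip
\noindent\textit{Keywords.} Mean equicontinuity, structure relation, regional
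mean sensitivity, amenable group, sublinear functional.

\noindent\textit{2020 Mathematics Subject Classification.} Primary 37B05;
Secondary 37A15.
\end{abstract}

\maketitle

\section{Introduction}

The maximal equicontinuous factor of an action is its quotient by the closed
invariant equivalence relation that the regionally proximal pairs generate
\cite{Aus}. This article concerns the corresponding description for mean
equicontinuity, where nearby points are only required to stay close on average
\cite{LTY,FGL}.

Let a $\sigma$-compact locally compact amenable group $G$, with left Haar
measure $|\cdot|$, act continuously on a compact metric space $(X,d)$. A
\emph{F{\o}lner sequence} $\F=(F_n)$ consists of compact subsets of $G$ of
positive measure such that $|CF_n\triangle F_n|/|F_n|\to0$ for every non-empty
compact $C\subseteq G$. Put
\[
 D_\F(x,x'):=\limsup_{n\to\infty}\frac1{|F_n|}\int_{F_n}d(g.x,g.x')\dd g,
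 \qquad D:=\sup_\F D_\F .
\]
The action is \emph{$\F$-mean equicontinuous} if $D_\F$ is continuous on $X^2$,
and \emph{mean equicontinuous} if $D$ is. Each property has a maximal factor;
this will also follow from our proof. The equivalence relations defining these
two factors are written $\RME^\F(X)$ and $\RME(X)$.

For $G=\mathbb Z$, generators of these relations were found by Qiu and Zhao
\cite{QZ} and by Li and Yu \cite{LY}. Hauser and Liu \cite{HL} showed that the
description of Li and Yu fails for the lamplighter group, and they found
relations that work for every $G$. To state their result, call a sequence
$z_n=(x_n,x_n')$ in $X^2$ \emph{asymptotically diagonal} if
$d(x_n,x_n')\to0$. Let $G$ act on $X^2$ coordinatewise and put
$G_U(z):=\{g\in G;\,g.z\in U\}$ for $U\subseteq X^2$. The upper densities of a
Borel set $E\subseteq G$ are
\[
 \uad_\F(E):=\limsup_{n\to\infty}\frac{|E\cap F_n|}{|F_n|},
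 \qquad
 \ubd(E):=\inf_K\sup_{g\in G}\frac{|E\cap Kg|}{|Kg|},
\]
where $K$ runs through the compact sets of positive measure.\footnote{In
\cite{HL} the last denominator is printed as $|K|$. This is the same for
unimodular $G$. In general $|Kg|$ has to be read, as in \cite[Lemma~2.8]{Hau},
which \cite{HL} quotes for this density. See Example~\ref{ex:modular}.}

\begin{definition}[\cite{HL}]\label{def:relations}
A pair $z\in X^2$ is \emph{$\F$-regionally mean sensitive}, \emph{regionally
mean sensitive}, or \emph{regionally joint mean sensitive} if each open
neighbourhood $U$ of $z$ admits an asymptotically diagonal sequence $(z_n)$
with, respectively,
\begin{itemize}
\item $\limsup_n\uad_\F(G_U(z_n))>0$,
\item $\limsup_n\ubd(G_U(z_n))>0$,
\item $\limsup_n|G_U(z_n)\cap E_n|/|E_n|>0$ for some F{\o}lner sequence $(E_n)$.
\end{itemize}
The three sets of pairs are written $\RMS^\F(X)$, $\RMS(X)$ and $\SM(X)$.
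\end{definition}

Let $\Delta_X$ be the diagonal, and let $\hull Q$ be the closed invariant
equivalence relation generated by $Q\subseteq X^2$. The following combines the
two main theorems of \cite{HL}.

\begin{theorem}[Hauser--Liu]\label{thm:main}
For every action $(X,G)$ as above and every F{\o}lner sequence $\F$ the
following hold.
\begin{enumerate}
\item $\RMS^\F(X)\subseteq\RMS(X)\subseteq\SM(X)$.
\item The action is $\F$-mean equicontinuous if and only if
$\RMS^\F(X)\subseteq\Delta_X$. It is mean equicontinuous if and only if
$\RMS(X)\subseteq\Delta_X$, and if and only if $\SM(X)\subseteq\Delta_X$.
\item $\RME^\F(X)=\hull{\RMS^\F(X)}$ and
$\RME(X)=\hull{\RMS(X)}=\hull{\SM(X)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{HL} has three main steps. The relations are compared by
merging countably many F{\o}lner sequences into one \cite[Section~3]{HL}. They
are then characterised by invariant measures on $X^2$, and factors are treated
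through iterated weak* limits of such measures \cite[Sections~4 and~5.1]{HL}.
Finally, the statements on $\SM$ use that F{\o}lner averages of $d$ converge
uniformly in a mean equicontinuous action \cite[Section~5.2]{HL}. This fact is
imported from the structure theory in \cite{FGL} and \cite{FGH}.

Our proof needs none of these steps. We observe that each of the three relations
is the support of a monotone sublinear functional. Just like a measure, such a
functional annihilates a continuous function $\rho\ge0$ exactly when $\rho$
vanishes on its support. Taking for $\rho$ the metric of a factor, lifted to
$X^2$, gives the description of the factors by $\RMS^\F$ and $\RMS$ at once,
without invariant measures. For $\SM$ we need one invariant measure and Fatou's
lemma. No ergodic theorem, ergodic decomposition or earlier result on mean
equicontinuity is used.

The individual tools are not new. The averages $\A_\F$ and $\A$ below and their
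sublinearity appear in \cite[Section~3]{Hau}. Lemma~\ref{lem:banach} is a form
of the known description of Banach density by F{\o}lner sequences, and its
second part is proved as in \cite[Section~2]{Hau}. Lemma~\ref{lem:support} is
the textbook argument for supports of measures. Similar localisation arguments
produce Blanchard's entropy pairs \cite{Bla} and Garc\'ia-Ramos's mean sensitive
pairs \cite{GR}. The limit measure in Proposition~\ref{pro:joint} was used for
$\mathbb Z$ by Qiu and Zhao \cite[Section~3]{QZ}, who continue by decomposing it
into ergodic measures with minimal supports.

\subsection*{Organisation of the article}
Section~\ref{sec:prelim} sets up the averages. In Section~\ref{sec:supports} we
identify the relations as supports and prove part (1) of
Theorem~\ref{thm:main}. Parts (2) and (3) are proved in
Section~\ref{sec:factor}. Section~\ref{sec:examples} is not needed for the
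proof. It shows that the inclusion $\RMS(X)\subseteq\SM(X)$ can be strict, which
was left open in \cite[Section~3.3]{HL}.

\subsection*{Convention}
The letter $K$ always stands for a compact subset of $G$ with $|K|>0$. We write
$\B$ for the set of bounded Borel functions $X^2\to[0,\infty)$, and $\|\cdot\|$
for the supremum norm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Factors}
A \emph{factor map} $\pi\colon X\to Y$ is an equivariant continuous surjection
onto another action on a compact metric space. The sets
$R(\pi):=\{(x,x');\,\pi(x)=\pi(x')\}$ are precisely the closed invariant
equivalence relations on $X$, and $\pi'$ factors through $\pi$ if and only if
$R(\pi)\subseteq R(\pi')$. Thus a factor is the maximal one with a given
property if its relation is the smallest among the factors with that property.

\subsection{Averages}
For $f\in\B$ put $K^*f(z):=\frac1{|K|}\int_Kf(g.z)\dd g$. A right translation
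multiplies Haar measure by a constant. Hence $(Kg)^*f(z)=K^*f(g.z)$, and if
$(F_n)$ is F{\o}lner, then so is $(F_ng_n)$ for arbitrary $g_n\in G$. Left
invariance gives, for each $k\in G$,
\begin{equation}\label{eq:folner}
 \|F_n^*(f\circ k)-F_n^*f\|\le\|f\|\,\frac{|kF_n\triangle F_n|}{|F_n|}
 \longrightarrow0 .
\end{equation}
Define
\[
 \A_\F f(z):=\limsup_{n\to\infty}F_n^*f(z),\qquad
 \A f(z):=\inf_K\sup_{g\in G}K^*f(g.z).
\]
By its definition the function $\A f$ is invariant. For a Borel set
$U\subseteq X^2$ we have $K^*\one_U(z)=|G_U(z)\cap K|/|K|$, and therefore
\begin{equation}\label{eq:densities}
 \A_\F\one_U(z)=\uad_\F(G_U(z)),\qquad \A\one_U(z)=\ubd(G_U(z)).
\end{equation}

\begin{lemma}\label{lem:banach}
Let $f\in\B$.
\begin{enumerate}
\item $\A_\F f\le\A f$ for every F{\o}lner sequence $\F$.
\item For every sequence $(z_n)$ in $X^2$ there is a F{\o}lner sequence $(E_n)$
with $E_n^*f(z_n)\ge\A f(z_n)-1/n$ for all $n$.
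\end{enumerate}
In particular, $\A f=\sup_\F\A_\F f$.
\end{lemma}

\begin{proof}
(1): Fix $K$ and $z$. By Fubini's theorem, \eqref{eq:folner} and dominated
convergence,
\[
 F_n^*(K^*f)(z)-F_n^*f(z)
 =\frac1{|K|}\int_K\bigl(F_n^*(f\circ k)(z)-F_n^*f(z)\bigr)\dd k
 \longrightarrow0 .
\]
Since $F_n^*(K^*f)(z)\le\sup_gK^*f(g.z)$, the claim follows.

(2): Take any F{\o}lner sequence $(F_n)$. By the definition of $\A$ there are
$g_n\in G$ with $F_n^*f(g_n.z_n)\ge\A f(z_n)-1/n$. Put $E_n:=F_ng_n$.

The last assertion follows from (1), and from (2) for constant sequences.
\end{proof}

\section{Characterisation via supports}\label{sec:supports}

Call $p\colon\B\to[0,\infty)$ a \emph{gauge} if it is monotone, subadditive and
positively homogeneous. Its \emph{support} $\supp(p)$ consists of all
$z\in X^2$ such that $p(\one_U)>0$ for every open neighbourhood $U$ of $z$.

\begin{lemma}\label{lem:support}
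Let $p$ be a gauge and let $f\in\B$ be continuous. Then $p(f)=0$ if and only if
$f$ vanishes on $\supp(p)$.
\end{lemma}

\begin{proof}
If $f(z)>\epsilon>0$ for some $z\in\supp(p)$, then
$p(f)\ge\epsilon\,p(\one_{\{f>\epsilon\}})>0$.

If $f$ vanishes on $\supp(p)$ and $\epsilon>0$, then the compact set
$\{f\ge\epsilon\}$ is covered by finitely many open sets $U_i$ with
$p(\one_{U_i})=0$. From $f\le\epsilon+\|f\|\sum_i\one_{U_i}$ we get
$p(f)\le\epsilon\,p(1)$. Now let $\epsilon\to0$.
\end{proof}

For $f\in\B$ define
\begin{align*}
 q_\F(f)&:=\sup_{(z_n)}\ \limsup_{n\to\infty}\A_\F f(z_n),\\
 q(f)&:=\sup_{(z_n)}\ \limsup_{n\to\infty}\A f(z_n),\\
 s(f)&:=\sup_{(z_n),\,(E_n)}\ \limsup_{n\to\infty}E_n^*f(z_n),
\end{align*}
where $(z_n)$ runs through the asymptotically diagonal sequences and $(E_n)$
through the F{\o}lner sequences. As $\A=\sup_\F\A_\F$, all three functionals are
built from averages by taking upper limits and suprema, so they are gauges. In
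view of \eqref{eq:densities}, Definition~\ref{def:relations} says exactly that
\begin{equation}\label{eq:supports}
 \RMS^\F(X)=\supp(q_\F),\quad \RMS(X)=\supp(q),\quad \SM(X)=\supp(s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The two parts of Lemma~\ref{lem:banach} give $q_\F\le q$ and $q\le s$. Now apply
\eqref{eq:supports}.
\end{proof}

\section{The maximal factors}\label{sec:factor}

Fix a factor map $\pi\colon X\to Y$. Let $d_Y$ be the metric of $Y$, let
$D^Y_\F$ and $D^Y$ be its mean pseudometrics, and put
\[
 \rho(x,x'):=d_Y(\pi(x),\pi(x')).
\]
This function is continuous and its zero set is $R(\pi)$. So for every gauge
$p$, Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:key}
 p(\rho)=0\quad\Longleftrightarrow\quad\supp(p)\subseteq R(\pi).
\end{equation}

\subsection{Factors via $\RMS^\F$ and $\RMS$}

\begin{proposition}\label{pro:rms}
The action $(Y,G)$ is $\F$-mean equicontinuous if and only if
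$\RMS^\F(X)\subseteq R(\pi)$. It is mean equicontinuous if and only if
$\RMS(X)\subseteq R(\pi)$.
\end{proposition}

\begin{proof}
By equivariance, $\A_\F\rho=D_\F^Y\circ(\pi\times\pi)$. As a continuous
surjection between compact metric spaces, $\pi\times\pi$ is a quotient map.
Hence $D^Y_\F$ is continuous if and only if the pseudometric $\A_\F\rho$ is.

A pseudometric $P$ on $X$ is continuous if and only if $P(z_n)\to0$ along every
asymptotically diagonal sequence. Indeed, one direction is uniform continuity,
and the other follows from $|P(x,x')-P(y,y')|\le P(x,y)+P(x',y')$.

Thus $D_\F^Y$ is continuous if and only if $q_\F(\rho)=0$. By \eqref{eq:key} and
\eqref{eq:supports} this means $\RMS^\F(X)\subseteq R(\pi)$. Since
$\A\rho=D^Y\circ(\pi\times\pi)$ by Lemma~\ref{lem:banach}, the same lines with
the index $\F$ deleted prove the second statement.
\end{proof}

\subsection{Factors via $\SM$}

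\begin{proposition}\label{pro:joint}
The action $(Y,G)$ is mean equicontinuous if and only if
$\SM(X)\subseteq R(\pi)$.
\end{proposition}

\begin{proof}
The condition is sufficient by Proposition~\ref{pro:rms}, because
$\RMS(X)\subseteq\SM(X)$. Conversely, let $(Y,G)$ be mean equicontinuous. Then
$h:=\A\rho=D^Y\circ(\pi\times\pi)$ is continuous, invariant and zero on
$\Delta_X$. By \eqref{eq:key} we have to show that $s(\rho)=0$.

Let $(z_n)$ be asymptotically diagonal and let $(E_n)$ be F{\o}lner. Define
probability measures on $X^2$ by $\mu_n(f):=E_n^*f(z_n)$. By weak* compactness,
$\mu_n(\rho)\to0$ will follow once $\mu(\rho)=0$ for every weak* cluster point
$\mu$ of $(\mu_n)$.

Since $h$ is invariant, $\mu_n(h)=h(z_n)\to0$, and so $\mu(h)=0$. By
\eqref{eq:folner} the measure $\mu$ is invariant, so $\mu(K^*\rho)=\mu(\rho)$
for every $K$. Fix a F{\o}lner sequence $\F=(F_k)$. Fatou's lemma for the
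uniformly bounded functions $F_k^*\rho$ gives
\[
 \mu(\rho)=\limsup_{k\to\infty}\mu(F_k^*\rho)\le\mu(\A_\F\rho)\le\mu(h)=0.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Part (2) is the case $\pi=\mathrm{id}_X$ of Propositions~\ref{pro:rms}
and~\ref{pro:joint}. For (3), let $R$ be a closed invariant equivalence
relation. By Proposition~\ref{pro:rms}, the factor $X/R$ is $\F$-mean
equicontinuous exactly when $R\supseteq\RMS^\F(X)$. The smallest such $R$ is
$\hull{\RMS^\F(X)}$. Hence the maximal $\F$-mean equicontinuous factor exists
and $\RME^\F(X)=\hull{\RMS^\F(X)}$. In the same way, the two propositions show
that both $\hull{\RMS(X)}$ and $\hull{\SM(X)}$ are the smallest $R$ for which
$X/R$ is mean equicontinuous.
\end{proof}

\begin{remark}
If $G$ is Abelian, then $\A_\F\rho$ is invariant by \eqref{eq:folner}. If
$(Y,G)$ is merely $\F$-mean equicontinuous, the proof of
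Proposition~\ref{pro:joint} therefore works with $h:=\A_\F\rho$. It gives
$\SM(X)\subseteq R(\pi)$, so $(Y,G)$ is mean equicontinuous. This recovers the
result of \cite{FGL} that for Abelian groups the choice of the F{\o}lner
sequence does not matter.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The relations $\RMS$ and $\SM$ can differ}
One might hope to replace Proposition~\ref{pro:joint} by the identity
$\RMS(X)=\SM(X)$. This identity fails already for $G=\mathbb Z$.

\begin{example}
Let $\mathbb Z$ act on $(\mathbb Z/4\mathbb Z)^{\mathbb Z}$ by
$(g.x)_i:=x_{i+g}$. For $n\ge1$ let $O_n$ be the finite orbit of the periodic
sequence that repeats the word $0^{n^2}1^n2^n3^n$, and let $X$ be the closure of
$\bigcup_nO_n$. Writing $\bar a$ for the constant sequence with value $a$, we
have
\[
 (\bar1,\bar3)\in\SM(X)\setminus\RMS(X).
\]
\end{example}

\begin{proof}
Choose $x^{(n)}\in O_n$ with $x^{(n)}\to\bar3$, and an interval $E_n$ of length
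$n$ on which $x^{(n)}$ equals $1$. Then $z_n:=(x^{(n)},\bar3)$ is asymptotically
diagonal and $(E_n)$ is F{\o}lner. Given a neighbourhood $V$ of $(\bar1,\bar3)$,
we have $g.z_n\in V$ for all $g\in E_n$ except those within a bounded distance
of the ends of $E_n$. Hence $(\bar1,\bar3)\in\SM(X)$.

A point $x$ of $X_\infty:=X\setminus\bigcup_nO_n$ is a limit of points of $O_n$
with $n\to\infty$. So there is at most one $i$ with $x_{i+1}\ne x_i$, and for
this $i$ we have $x_{i+1}=x_i+1$. It follows that the word $01^n2$ occurs
precisely in the points of $O_n$. Thus the finite set $O_n$ is open, and its
points are isolated.

Consider the open neighbourhood $U:=\{(x,x');\,x_0=1,\ x_0'=3\}$ of
$(\bar1,\bar3)$ and fix $m\ge1$. If $d(x,x')$ is small enough, then $x_0=x_0'$
and one of three cases occurs.
\begin{itemize}
\item $x=x'$. Then $G_U(x,x')$ is empty.
\item $x,x'\in X_\infty$. Then $x_i,x_i'\in\{x_0,x_0+1\}$ for $i\ge0$, and
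$x_i,x_i'\in\{x_0-1,x_0\}$ for $i\le0$. Again $G_U(x,x')$ is empty.
\item One of $x,x'$ lies in some $O_n$ with $n>m$. In that point each of the
symbols $1$ and $3$ occupies a periodic set of density $1/(n+3)$. So
$\ubd(G_U(x,x'))\le1/m$.
\end{itemize}
As $m$ was arbitrary, $q(\one_U)=0$, and so $(\bar1,\bar3)\notin\RMS(X)$.
\end{proof}

\subsection{The normalisation of the upper Banach density}

\begin{example}\label{ex:modular}
Let $H$ be the $ax+b$ group, and let $G=H\times\mathbb Z$ act on the one-point
compactification $\mathbb Z\cup\{\infty\}$ by translation through its second
factor. For $K_n=K_0\times\{1,\dots,n\}$, with $K_0\subseteq H$ compact of
positive measure, we have $K_n^*d\to0$ uniformly. Hence $D=\A d=0$ and the
action is mean equicontinuous.

The modular function of $H$ is unbounded. So with the denominator $|K|$ in place
of $|Kg|$, each set $G_{\{(0,1)\}}(n,n+1)=H\times\{-n\}$ would have infinite
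upper Banach density, and $(0,1)$ would be regionally mean sensitive. Thus
Theorem~\ref{thm:main} requires the normalisation by $|Kg|$ once non-unimodular
groups are allowed.
\end{example}

\end{document}
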